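\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf k}
\newcommand{\BK}{\mathbb K}
\newcommand{\BL}{\mathbb L}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\bs}{\boldsymbol}
\newcommand{\nn}{{\bs n}}
\newcommand{\ee}{{\bs e}}
\newcommand{\ff}{{\bs f}}
\newcommand{\ns}{{\bs s}}
\newcommand{\nd}{{\bs d}}
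\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\lHom}{\mathscr H\!\mathit{om}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\vd}{vdim}

\title[Hyperquot schemes beyond the smooth case]{Hyperquot schemes on curves:\\ motivic invariants beyond the smooth case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the motivic partition function of the hyperquot schemes of an arbitrary vector bundle on a smooth projective curve of arbitrary genus. This removes the splitting, smoothness and unobstructedness hypotheses from a theorem of Monavari and Ricolfi. We prove that the partition function is rational over the Grothendieck ring of varieties, with no class inverted, and we find the optimal denominator valid for all bundles: it is the one known for the trivial bundle on $\BP^1$. We also obtain functional equations permuting the graded pieces of a flag, and the limit of the normalised motives in large degree.
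\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a smooth projective connected curve $C$ of genus $g$ over an algebraically closed field $\bk$ of any characteristic, and a vector bundle $E$ of rank $r>0$ on $C$. Given integers $0\leqslant s_1\leqslant\dots\leqslant s_l\leqslant r$ and $d_1,\dots,d_l$, the \emph{hyperquot scheme} $\Quot_C(E,\ns,\nd)$ is the projective scheme of flags of subsheaves
\[
E=K_0\supset K_1\supset\dots\supset K_l\supset K_{l+1}=0
\]
such that $E/K_i$ has rank $s_i$ and degree $d_i$. We are interested in the series
\[
\sZ_{C,E,\ns}(\bs q)=\sum_{\nd}\,[\Quot_C(E,\ns,\nd)]\,q_1^{d_1}\cdots q_l^{d_l},
\]
whose coefficients lie in $R=K_0(\Var_\bk)$. We write $\BL=[\mathbb A^1]$ and $\CM=R[\BL^{-1}]$.

Extending work of Chen \cite{Chen} on $(\BP^1,\OO^{\oplus r})$, Monavari and Ricolfi \cite[Sec.~6.3]{MR} expressed this series through the motivic zeta function
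\[
\zeta(t)=\sum_{m\geqslant0}[C^{(m)}]t^m=\frac{P(t)}{(1-t)(1-\BL t)},\qquad P\in R[t],
\]
and deduced that it is rational. They use the Bia{\l}ynicki-Birula decomposition, and so assume that $E=\bigoplus L_\alpha$ is a sum of line bundles and that the hyperquot schemes are smooth and unobstructed. These hypotheses are rarely met. As soon as some $s_i$ differs from $0$ and $r$, each group $\Ext^1(L_\alpha,L_\beta)$ with $\alpha\neq\beta$ occurs in the obstruction space of a coordinate flag. Their vanishing forces $g\leqslant1$, and already excludes the trivial bundle on an elliptic curve.

In this paper we impose no condition on $C$, $E$ or $\ns$. We do two things.
\begin{enumerate}
\item We compute $\sZ_{C,E,\ns}$. It is the sum of the expression of \cite{MR} and of finitely many explicit correction terms.
\item We determine its structure as a rational function: its denominator, its symmetries and its leading pole.
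\end{enumerate}

\subsection{Statements of the main results}
It is convenient to record the ranks and degrees of the graded pieces $\gr_i=K_i/K_{i+1}$, for $0\leqslant i\leqslant l$. With $s_0=d_0=0$, $s_{l+1}=r$ and $d_{l+1}=\deg E$, these are $n_i=s_{i+1}-s_i$ and $e_i=d_{i+1}-d_i$. We call $\nn$ the \emph{type} and $\ee$ the \emph{degree} of the flag. Put $q_i=x_{i-1}/x_i$ and
\[
\sZ_\nn(E)=\sum_{\nd}\,[\Quot_C(E,\ns,\nd)]\,x_0^{e_0}\cdots x_l^{e_l}=x_l^{\deg E}\,\sZ_{C,E,\ns}(\bs q).
\]
We also use the variables
\[
y_i=\BL^{-s_i}x_i,\qquad t_{ij}=\BL^{n_{i+1}+\dots+n_{j-1}}q_{i+1}\cdots q_j=\BL^{-n_i}y_i/y_j\quad(i<j).
\]

A \emph{word of type $\nn$} is a sequence $w\in\{0,\dots,l\}^r$ in which $i$ occurs $n_i$ times. Let $\inv(w)$ be the number of pairs $\alpha<\beta$ with $w_\alpha>w_\beta$, and let $\Des(w)=\{\alpha: w_\alpha>w_{\alpha+1}\}$. Set
\[
u^w_{\alpha,i}=\BL^{-\#\{\beta<\alpha\,:\,w_\beta=i\}}y_i,\qquad z^w_\alpha=u^w_{\alpha,w_\alpha},\qquad
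\sT_w=\BL^{(1-g)\inv(w)}\prod_{\alpha=1}^r\prod_{i<w_\alpha}\zeta\bigl(u^w_{\alpha,i}/z^w_\alpha\bigr).
\]
A subset $J\subset\{1,\dots,r-1\}$ divides $\{1,\dots,r\}$ into intervals, called \emph{blocks}, where $\alpha$ and $\alpha+1$ share a block exactly when $\alpha\in J$. We write $\alpha\sim\beta$ for elements of the same block, and $\mathfrak S_J\subset\mathfrak S_r$ for the group preserving each block. For an $\mathfrak S_J$-invariant Laurent polynomial $\Phi(z_1,\dots,z_r)$, define
\begin{equation}\label{eq:W}
\sW_\nn(J,\Phi)=\sum_{\substack{w\text{ of type }\nn\\ \Des(w)\supset J}}\Phi(z^w)\,\sT_w\prod_{\substack{\alpha<\beta\\ \alpha\sim\beta}}\frac{(z^w_\beta/z^w_\alpha)^{g-1}}{\zeta(z^w_\beta/z^w_\alpha)}.
\end{equation}
The zeta function in the denominator cancels the factor of $\sT_w$ indexed by $(\alpha,w_\beta)$. So each summand is a Laurent polynomial times a product of zeta functions.

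\begin{thm}[Theorem \ref{thm:formula}]\label{A}
For every $C$ and $E$, the Laurent polynomials $\Phi_J$ given by \eqref{eq:Phi}, which do not depend on $l$ or $\nn$, satisfy
\[
\sZ_\nn(E)=\sum_{J\subset\{1,\dots,r-1\}}\sW_\nn(J,\Phi_J)
\]
over $\CM$, for all $\nn$.
\end{thm}

One has $\Phi_\emptyset=\prod_\alpha(\BL^{\alpha-1}z_\alpha)^{\lambda_\alpha}$, where the $\lambda_\alpha$ are the degrees of the line bundles in a filtration of $E$, and the term $J=\emptyset$ is the formula of \cite{MR}. For every bundle on $\BP^1$ the other terms can be taken to be zero, and the answer is a specialised Hall--Littlewood polynomial divided by an explicit product (Corollary \ref{cor:P1}). For the trivial bundle on an elliptic curve, $\Phi_J=\prod_{\alpha\in J}(\BL^{r-\alpha}-1)$.

Many poles of the summands in \eqref{eq:W} cancel in the sum. To say which remain, put
\[
\sD_\nn=\prod_{0\leqslant i<j\leqslant l}\ \prod_{k=0}^{n_j-1}\bigl(1-\BL^kt_{ij}\bigr)\bigl(1-\BL^{n_i+k+1}t_{ij}\bigr),\qquad
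\sA_\nn=\prod_{0\leqslant i<j\leqslant l}\ \prod_{n_i\leqslant k<n_j}P\bigl(\BL^kt_{ij}\bigr).
\]
The polynomial $\sD_\nn$ is the denominator in the product formula for $(\BP^1,\OO^{\oplus r})$ of \cite{Chen} and \cite[Sec.~6.4]{MR}.

\begin{thm}[Theorem \ref{thm:integral}, Proposition \ref{prop:sharp}]\label{B}
For every $C$, $E$ and $\nn$ there is a Laurent polynomial $\sN_\nn(E)\in K_0(\Var_\bk)[x_0^{\pm1},\dots,x_l^{\pm1}]$ such that
\begin{equation}\label{eq:N}
\sZ_\nn(E)=\frac{\sA_\nn\cdot\sN_\nn(E)}{\sD_\nn}.
\end{equation}
The denominator is optimal on every curve: for each binomial factor $f$ of $\sD_\nn$, there is a bundle $E$ for which $(\sD_\nn/f)\,\sZ_\nn(E)$ is not a Laurent polynomial.
\end{thm}

The identity \eqref{eq:N} holds before inverting $\BL$. This is stronger than the statement over $\CM$, because $\BL$ is a zero divisor in $K_0(\Var_{\mathbb C})$ \cite{Bor}.

\begin{thm}[Corollary \ref{cor:FE}]\label{C}
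Regard
\[
\widehat\sN_\nn=\sN_\nn(E)\prod_{i<j}t_{ij}^{-g\min(n_i,n_j)}
\]
as an element of $\CM[y_0^{\pm1},\dots,y_l^{\pm1}]$. For every permutation $\pi$ of $\{0,\dots,l\}$,
\[
\widehat\sN_{(n_{\pi(0)},\dots,n_{\pi(l)})}(y_{\pi(0)},\dots,y_{\pi(l)})=\widehat\sN_{(n_0,\dots,n_l)}(y_0,\dots,y_l).
\]
\end{thm}

Finally, the dependence on $E$ disappears in large degree. The virtual dimension of the hyperquot scheme is, by \cite[Sec.~3.3]{MR},
\[
\vd=(1-g)\sum_{i<j}n_in_j+\sum_{i=1}^l d_i(n_{i-1}+n_i)-s_l\deg E .
\]

\begin{thm}[Section \ref{sec:limit}]\label{D}
Suppose $0<s_1<\dots<s_l<r$. In the completion of $\CM$ for the dimension filtration,
\[
\lim_{\min_id_i\to\infty}\frac{[\Quot_C(E,\ns,\nd)]}{\BL^{\vd}}=\prod_{i=1}^l\Biggl(\frac{\BL^{-g}[\Jac C]}{1-\BL^{-1}}\prod_{k=2}^{r-s_i}\zeta(\BL^{-k})\Biggr).
\]
\end{thm}

\subsection{Relation with earlier work}
\subsubsection{Quot schemes}
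For quotients of rank zero the partition function is a product of zeta functions; see \cite{BFP} for $l=1$ and \cite{MR0} in general. More recent work on hyperquot schemes treats virtual intersection numbers \cite{OSX}, Yangian actions on cohomology \cite{Kau}, and quotients of finite length on singular curves \cite{HJ}.

\subsubsection{Eisenstein series}
Over a finite field, the point count of $\sZ_\nn(E)$ is, up to zeta factors, an Eisenstein series for $\mathrm{GL}_r$ (compare \cite{Lau}). Rationality and functional equations of these numerical series are classical \cite{Har,Mor}. For the poles in the case of maximal parabolic subgroups over $\BQ$, see \cite{HM}.

The closest motivic result is due to Kapranov \cite[Sec.~4]{Kap}. He proves rationality and functional equations for the series counting Borel reductions of a principal bundle, for motivic measures in which $\BL$ is invertible. For $\mathrm{GL}_r$ this corresponds to the case $\nn=(1,\dots,1)$ of \eqref{eq:N} and of Theorem \ref{C}, after applying such a measure. The link between Eisenstein series on $\BP^1$ and Hall--Littlewood polynomials also appears in \cite{Kap}. Our reduction to adjacent transpositions in Section \ref{sec:integral} is modelled on his reduction to rank two, an approach he attributes to Drinfeld. For complete flags the rank two case is Riemann--Roch. For partial flags one meets Quot schemes with kernel and quotient of arbitrary rank, and there we rely on Theorem \ref{A}.

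\subsubsection{Sources of the method}
Theorem \ref{A} is a motivic counterpart of the Fourier expansion of Piatetski-Shapiro and Shalika \cite{Sha}, with all degenerate terms kept. The polynomials $\sS_{\bs D}$ below play the role of the Schur functions in Shintani's formula \cite{Shi}. We handle them by applying to divisors the piecewise linear Bender--Knuth involutions of \cite{KB}. The symmetrisation in Section \ref{sec:sym} is a variant of the shuffle formula for constant terms \cite{SV}.

\subsection{Conventions}
Parameter spaces are of finite type once degrees are fixed, and $[X]=[X_{\mathrm{red}}]$. We freely replace a parameter space by the disjoint union of the strata of a finite stratification, for instance to make images and cokernels flat. For a constructible function $h$ on $X$ with values in $\BZ[\BL]$ we put $\int_Xh=\sum_cc\,[h^{-1}(c)]$. More generally, $\int_X$ is the pushforward from $K_0(\Var_X)$.

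We use the following standard consequence of spreading out and noetherian induction (see \cite[Sec.~1.1]{CLL}).
\begin{itemize}
\item[(F)] An element of $K_0(\Var_X)$ is zero if its fibre in $K_0(\Var_{\bk(x)})$ is zero for every point $x\in X$, closed or not.
\end{itemize}
In particular, a morphism that is bijective on points with values in every field gives an equality of classes. In order to apply (F), we allow in Sections \ref{sec:flags}, \ref{sec:formula}, \ref{sec:bounds} and \ref{sec:adjacent} sheaves on $C_\BK$ for any field extension $\BK/\bk$, and then $R$ means $K_0(\Var_\BK)$.

We write $\omega$ for the canonical bundle and $\langle f\rangle_\ee$ for the coefficient of $x^\ee$ in a series $f$. Rational functions are expanded in $q_1,\dots,q_l$. All flags are indexed by $0,\dots,l+1$.

\section{Flags and divisors}\label{sec:flags}

\subsection{The zeta function}
We recall Kapranov's computation \cite[Sec.~1]{Kap}, in a form that does not invert $\BL$. Riemann--Roch, applied to the fibres of the Abel--Jacobi map, gives
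\[
[C^{(m)}]=\BL^{m+1-g}[C^{(2g-2-m)}]+[\Jac C][\BP^{m-g}]\qquad(m\geqslant g-1),
\]
where spaces with a negative index are empty. It follows that $P(t)=\sum_{m=0}^{2g}a_mt^m$ with $a_0=1$ and $a_{g+m}=\BL^ma_{g-m}$ for $m\geqslant 0$, and that $P(1)=[\Jac C]$.

Let
\[
\Lambda_+=\BZ[\BL,a_1,\dots,a_g]\subset\Lambda=\Lambda_+[\BL^{-1}],
\]
where now $\BL,a_1,\dots,a_g$ are \emph{indeterminates}. Define $P$ and $\zeta$ over $\Lambda_+$ by the same formulas. They specialise to those of $C$ under the evident maps $\Lambda_+\to R$ and $\Lambda\to\CM$. The ring $\Lambda$ is a unique factorisation domain, and $P(\BL^c)\neq0$ in $\Lambda$ for all $c\in\BZ$. With $\widehat P(t)=t^{-g}P(t)$, we have
\begin{equation}\label{eq:zetaFE}
\widehat P\bigl(1/(\BL t)\bigr)=\widehat P(t),\qquad \zeta\bigl(1/(\BL t)\bigr)=\BL^{1-g}t^{2-2g}\zeta(t).
\end{equation}

\subsection{Flags in an extension}
Let $0\to E'\to E\to M\to0$ be an exact sequence of vector bundles, with $M$ of rank one. Its class $\xi$ lies in $\Ext^1(M,E')=\Hom(E',M\otimes\omega)^*$. A flag in $E$ induces flags in $E'$ and $M$, by intersection and by projection.

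\begin{lemma}\label{lem:ext}
Fix flags $K'_\bullet$ in $E'$ and $M_\bullet$ in $M$, and put
\begin{gather*}
U=\{\phi\colon E'\to M\otimes\omega\ :\ \phi(K'_i)\subset M_{i+1}\otimes\omega\text{ for }0\leqslant i\leqslant l\},\\
\chi=\sum_{i<j}\chi(\gr_jM,\gr_iE').
\end{gather*}
Then $\chi+\dim U\geqslant0$. The space of flags in $E$ inducing $K'_\bullet$ and $M_\bullet$ has class $\BL^{\chi+\dim U}$ if $\xi|_U=0$, and is empty otherwise.
\end{lemma}

\begin{proof}
Let $\CH$ be the cokernel of the injective map
\[
\bigoplus_{i=1}^l\lHom(M_i,K'_i)\longrightarrow\bigoplus_{i=1}^l\lHom(M_i,K'_{i-1}),\qquad (h_i)_i\longmapsto\bigl(h_i-h_{i-1}|_{M_i}\bigr)_i,
\]
where $h_0=0$. Then $\chi(\CH)=\sum_i\chi(M_i,\gr_{i-1}E')=\chi$.

Over an affine open subset of the curve, choose a splitting $\sigma\colon M\to E$. A subsheaf inducing $K'_i$ and $M_i$ has the form $K_i=K'_i+(\sigma+f_i)(M_i)$, where $f_i\colon M_i\to E'$ is unique modulo $\Hom(M_i,K'_i)$. Set $f_0=0$. The inclusion $K_i\subset K_{i-1}$ holds if and only if $g_i=f_i-f_{i-1}|_{M_i}$ takes values in $K'_{i-1}$. Thus $(g_i)_i$ identifies the flags in question with the sections of $\CH$. Replacing $\sigma$ by $\sigma+f$ subtracts $\iota(f)=(f|_{M_1},0,\dots,0)$. These flags are therefore the sections of an $\CH$-torsor whose class is, up to sign, the image of $\xi$ under $\iota\colon\lHom(M,E')\to\CH$.

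By Serre duality, $H^1(\CH)^*=\Hom(\CH,\omega)$. This is the space of tuples $\phi_i\colon K'_{i-1}\to M_i\otimes\omega$ with $\phi_i|_{K'_i}=\phi_{i+1}$ for $1\leqslant i\leqslant l$, where $\phi_{l+1}=0$. Sending a tuple to $\phi_1$ identifies it with $U$, and the transpose of $H^1(\iota)$ with the inclusion $U\subset\Hom(E',M\otimes\omega)$. So $h^0(\CH)=\chi+\dim U$, and the torsor is trivial exactly when $\xi|_U=0$.

In that case, translating one flag gives a family of flags over the affine space $H^0(\CH)$. It is flat, as $E/K_i$ is an extension of $M/M_i$ by $E'/K'_i$. Over every field extension it contains each of our flags exactly once.
\end{proof}

\subsection{Interlacing divisors}
A \emph{row} of length $k$ is a sequence $\bs D=(D^1\leqslant\dots\leqslant D^k)$ of effective divisors. Its total degree is denoted $|\bs D|$. We write $\bs D\to\bs X$ if $\bs X$ has length $k$ or $k-1$ and
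\[
D^1\leqslant X^1\leqslant D^2\leqslant X^2\leqslant\cdots.
\]
Such a step is a \emph{drop} if the length decreases.

Fix a row $\bs D$ of length $k$ and a subset $\Omega\subset\{0,\dots,l\}$ with $k$ elements. Consider the chains $\bs D=\bs D_0\to\bs D_1\to\dots\to\bs D_{l+1}=\emptyset$ in which $\bs D_i\to\bs D_{i+1}$ is a drop exactly for $i\in\Omega$. For fixed degrees they form a closed subscheme of a product of symmetric powers of the curve. Let $\sS_{\bs D,\Omega}(u_0,\dots,u_l)$ be their motivic generating series, a chain being counted with the monomial $\prod_iu_i^{|\bs D_{i+1}|-|\bs D_i|}$. When every step is a drop, this is a Laurent polynomial in $k$ variables, which we denote by $\sS_{\bs D}$.

\begin{lemma}\label{lem:GT}
The Laurent polynomial $\sS_{\bs D}$ is symmetric, and
\[
\sS_{\bs D,\Omega}=\sS_{\bs D}(u_j:j\in\Omega)\prod_{\substack{i<j\\ i\notin\Omega,\ j\in\Omega}}\zeta(u_i/u_j).
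\]
Both statements hold over $R$, and come from piecewise isomorphisms of the spaces being counted.
\end{lemma}

\begin{proof}
Consider consecutive steps $\bs F\to\bs X\to\bs G$, with variables $u,u'$, where $\bs F$ has length $m$. Fix all rows but $\bs X$. The conditions on $\bs X$ read $A_\nu\leqslant X^\nu\leqslant B_\nu$, where
\[
A_\nu=\max(F^\nu,G^{\nu-1}),\qquad B_\nu=\min(F^{\nu+1},G^\nu),
\]
and entries that do not exist are omitted. We have $A_1=F^1$, and $B_\nu+A_{\nu+1}=F^{\nu+1}+G^\nu$ whenever $G^\nu$ and $F^{\nu+1}$ exist. Define $\bs Y$, of length $m-1$, by $Y^\nu=A_\nu+B_\nu-X^\nu$. Its entries satisfy the same bounds.

Suppose both steps are drops. Then $B_{m-1}=F^m$, so $|\bs X|+|\bs Y|=|\bs F|+|\bs G|$. The involution $\bs X\mapsto\bs Y$ thus exchanges the exponents of $u$ and $u'$, which proves the symmetry.

Suppose only the second step is a drop. Then $X^m$ has no upper bound, so $X^m=A_m+Z$ for an arbitrary effective divisor $Z$. The map $\bs X\mapsto(\bs Y,Z)$ is a bijection onto the pairs consisting of an effective divisor $Z$ and a chain $\bs F\to\bs Y\to\bs G$ in which only the first step is a drop. Now $|\bs X|+|\bs Y|=|\bs F|+|\bs G|+\deg Z$, so
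\[
u^{|\bs X|-|\bs F|}\,u'^{\,|\bs G|-|\bs X|}=u'^{\,|\bs Y|-|\bs F|}\,u^{|\bs G|-|\bs Y|}\,(u/u')^{\deg Z}.
\]
Hence moving the drop one place to the left, together with its variable, produces a factor $\zeta(u/u')$. Moving all drops to the beginning gives the formula.

Maxima and minima of divisors are morphisms on the strata where their degrees are constant. So these bijections and their inverses are piecewise morphisms.
\end{proof}

\section{The motivic partition function}\label{sec:formula}

\subsection{The correction terms}\label{sec:B}
We attach to $E$ varieties $B_1,\dots,B_r$. A point of $B_\alpha$ carries
\begin{itemize}
\item[$\circ$] subbundles $E=E^1\supset\dots\supset E^{\alpha+1}$, whose quotients $M^\beta=E^\beta/E^{\beta+1}$ are line bundles, with extension classes $\xi_\beta\in\Ext^1(M^\beta,E^{\beta+1})$;
\item[$\circ$] a subset $J\subset\{1,\dots,\alpha-1\}$ and, for $\beta\in J$, an embedding $M^{\beta+1}\hookrightarrow M^\beta\otimes\omega$ up to scalar;
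\item[$\circ$] a weight $\wt\in\BZ[\BL]$.
\end{itemize}
The variety $B_1$ is a point of weight $1$, with a chosen line bundle quotient $M^1$ of $E$. The variety $B_{\alpha+1}$ is the disjoint union of two parts.
\begin{enumerate}
\item A copy of $B_\alpha$. After stratifying it, we choose a family of line bundle quotients $M^{\alpha+1}$ of $E^{\alpha+1}$. The set $J$ and the weight do not change.
\item The piecewise projective bundle over $B_\alpha$ of lines $[\phi]$ in $\Hom(E^{\alpha+1},M^\alpha\otimes\omega)$. Here $E^{\alpha+2}=\ker\phi$, the embedding is induced by $\phi$, and $\alpha$ is added to $J$. The weight is multiplied by $\BL-1$ if $\xi_\alpha(\phi)=0$, and by $-1$ otherwise.
\end{enumerate}
The choices in (1) are made at generic points and spread out. Until Section \ref{sec:integral} they are arbitrary.

Put $B=B_r$ and $\lambda_\alpha=\deg M^\alpha$, and let $B(J)\subset B$ be the locus with a given $J$. For a block $I=\{c,\dots,c+k-1\}$ of $J$, the embeddings define a row $\bs D_I=(0=D^1\leqslant\dots\leqslant D^k)$ by
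\[
M^{c+m-1}\otimes\omega^{1-m}=M^c(-D^m)\subset M^c.
\]
We define
\begin{equation}\label{eq:Phi}
\Phi_J=\int_{B(J)}\wt\cdot\BL^{\sum_\alpha(\alpha-1)\lambda_\alpha}\prod_{\text{blocks }I}\Bigl(\prod_{\alpha\in I}z_\alpha\Bigr)^{\lambda_{\min I}+(|I|-1)(g-1)}\sS_{\bs D_I}(z_\alpha:\alpha\in I).
\end{equation}
As $B$ is of finite type, this is a Laurent polynomial over $\CM$. It is $\mathfrak S_J$-invariant by Lemma \ref{lem:GT} and (F).

We shall need to keep track of powers of $\BL$. Split $B(J)$ according to $\lambda$, take $\BL^{\sum(\alpha-1)\lambda_\alpha}$ out of each integral, and group the monomials into $\mathfrak S_J$-orbits. This gives a finite expression
\begin{equation}\label{eq:rho}
\Phi_J=\sum_{\rho\,:\,J_\rho=J}c_\rho\Psi_\rho,\qquad 0\neq c_\rho\in R,
\end{equation}
where $\Psi_\rho\in\Lambda[z_1^{\pm1},\dots,z_r^{\pm1}]$ is $\BL^{\sum(\alpha-1)\lambda_\alpha}$ times the sum of the monomials in one orbit.

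\subsection{Reduction to line bundles}
Fix $\nn$. An \emph{array} of degree $\ee$ is a point of $B$ together with a flag $M^\alpha_\bullet$ in each $M^\alpha$, such that the types add up to $\nn$, the degrees add up to $\ee$, and
\begin{equation}\label{eq:interlace}
M^{\alpha+1}_i\subset M^\alpha_{i+1}\otimes\omega\qquad\text{for }\alpha\in J,\ 0\leqslant i\leqslant l.
\end{equation}
Arrays of degree $\ee$ form a variety $X$. It is of finite type, since the degrees of quotients are bounded below in a bounded family. On $X$ we have the functions
\[
\chi_\alpha=\sum_{\beta>\alpha}\ \sum_{i<j}\chi(\gr_jM^\alpha,\gr_iM^\beta).
\]
Call a pair $(v,\ee)$ \emph{admissible} if $v\geqslant0$ and $v+\chi_1+\dots+\chi_\alpha\geqslant0$ on $X$ for all $\alpha$. For given $\ee$ this holds when $v$ is large.

\begin{prop}\label{prop:arrays}
If $(v,\ee)$ is admissible, then in $R$ we have
\[
\BL^v\langle\sZ_\nn(E)\rangle_\ee=\int_X\wt\cdot\BL^{v+\chi_1+\dots+\chi_{r-1}}.
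\]
\end{prop}

\begin{proof}
Let $X_\alpha$ parametrise a point of $B_\alpha$ with flags in $M^1,\dots,M^{\alpha-1},E^\alpha$. Let $Y_\alpha$ parametrise a point of $B_\alpha$ with flags in $M^1,\dots,M^\alpha,E^{\alpha+1}$. In both cases we ask for total type $\nn$, total degree $\ee$ and \eqref{eq:interlace}, where on $X_\alpha$ the bundle $M^\alpha$ carries the flag induced from $E^\alpha$. Thus $X_1$ is the hyperquot scheme, $X_r=X$, and there are piecewise morphisms
\[
X_\alpha\longrightarrow Y_\alpha\longleftarrow X_{\alpha+1}.
\]
By additivity of the Euler form, $\chi_1,\dots,\chi_\alpha$ make sense on $Y_\alpha$ and $X_{\alpha+1}$, compatibly with these maps. Every point of $Y_\alpha$ gives an array with the same $\chi_1,\dots,\chi_\alpha$, by using part (1) at all later stages and taking induced flags. So the exponents in
\[
I_\alpha=\int_{X_\alpha}\wt\cdot\BL^{v+\chi_1+\dots+\chi_{\alpha-1}}
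\]
are nonnegative. It suffices to show $I_\alpha=I_{\alpha+1}$, and by (F) we may compare the two integrals over a point of $Y_\alpha$.

Apply Lemma \ref{lem:ext} to $0\to E^{\alpha+1}\to E^\alpha\to M^\alpha\to0$, and let $m=\dim U$. The fibre of $X_\alpha$ has class $\BL^{\chi_\alpha+m}$ if $\xi_\alpha|_U=0$, and is empty otherwise. The fibre of $X_{\alpha+1}$ is the union of a point and of $\BP(U)$. The new factor of the weight integrates over it to
\[
\begin{cases}
1+(\BL-1)[\BP^{m-1}]=\BL^m&\text{if }\xi_\alpha|_U=0,\\
1+(\BL-1)[\BP^{m-2}]-\BL^{m-1}=0&\text{otherwise.}
\end{cases}
\]
So the two contributions agree.
\end{proof}

\subsection{The formula}
The following is Theorem \ref{A}, together with a refinement over $R$.

\begin{theorem}\label{thm:formula}
Over $\CM$ we have $\sZ_\nn(E)=\sum_J\sW_\nn(J,\Phi_J)$. If $(v,\ee)$ is admissible, then each $\BL^v\langle\sW_\nn(J_\rho,\Psi_\rho)\rangle_\ee\in\Lambda$ lies in $\Lambda_+$, and
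\begin{equation}\label{eq:refined}
\BL^v\langle\sZ_\nn(E)\rangle_\ee=\sum_\rho c_\rho\cdot\BL^v\langle\sW_\nn(J_\rho,\Psi_\rho)\rangle_\ee\qquad\text{in }R.
\end{equation}
\end{theorem}

\begin{proof}
Given an array, let $w_\alpha$ be the unique $i$ for which $\gr_iM^\alpha$ has rank one, and put $e^\alpha_i=\deg\gr_iM^\alpha$. Then $w$ is a word of type $\nn$, and $e^\alpha_i=0$ for $i>w_\alpha$. Taking $i=w_\alpha$ in \eqref{eq:interlace} shows that $J\subset\Des(w)$. By Riemann--Roch,
\[
\sum_\alpha\chi_\alpha=(1-g)\inv(w)+\sum_{\alpha}\sum_{i\leqslant w_\alpha}e^\alpha_i\Bigl(\#\{\beta<\alpha:w_\beta>i\}-\#\{\beta>\alpha:w_\beta<i\}\Bigr).
\]
Exactly $s_i$ letters of $w$ are smaller than $i$, so the bracket equals $\alpha-1-s_i-\#\{\beta<\alpha:w_\beta=i\}$. Hence
\begin{equation}\label{eq:weight}
\BL^{\sum\chi_\alpha}x^\ee=\BL^{(1-g)\inv(w)+\sum(\alpha-1)\lambda_\alpha}\prod_\alpha\prod_{i\leqslant w_\alpha}(u^w_{\alpha,i})^{e^\alpha_i}.
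\end{equation}

Fix $w$ and a point of $B(J)$. Different blocks can be treated independently. Let $I=\{c,\dots,c+k-1\}$ be a block. The word $w$ strictly decreases on $I$, so for $\alpha\in I$ and $i\leqslant w_\alpha$ we have $u^w_{\alpha,i}=u^w_{c,i}$. Call this variable $u_i$. Write each nonzero $M^{c+m-1}_i\otimes\omega^{1-m}$ as $M^c(-D^m_i)$, and let $\bs D_i=(D^m_i)_m$. The flag conditions and \eqref{eq:interlace} say exactly that
\[
\bs D_I=\bs D_0\to\bs D_1\to\dots\to\bs D_{l+1}=\emptyset,
\]
with drops at the elements of $w(I)$. The sum $\sum_{\alpha\in I}e^\alpha_i$ equals $|\bs D_{i+1}|-|\bs D_i|$, increased by $\lambda_c+(\alpha-c)(2g-2)$ if $i=w_\alpha$ for some $\alpha\in I$. By Lemma \ref{lem:GT}, the block contributes
\[
\prod_{\alpha\in I}(z^w_\alpha)^{\lambda_c+(\alpha-c)(2g-2)}\cdot\sS_{\bs D_I}(z^w_\alpha:\alpha\in I)\cdot\prod_{\alpha\in I}\ \prod_{i<w_\alpha,\ i\notin w(I)}\zeta\bigl(u^w_{\alpha,i}/z^w_\alpha\bigr).
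\]
The factors of $\sT_w$ with $\alpha\in I$ that are missing here are the $\zeta(z^w_\beta/z^w_\alpha)$ with $\alpha<\beta$ in $I$. Moreover
\[
\prod_{\alpha\in I}z_\alpha^{(\alpha-c)(2g-2)}=\prod_{\alpha\in I}z_\alpha^{(k-1)(g-1)}\prod_{\alpha<\beta\text{ in }I}(z_\beta/z_\alpha)^{g-1}.
\]
Multiplying over the blocks, integrating over $B(J)$ and summing over $w$ gives $\sW_\nn(J,\Phi_J)$. Proposition \ref{prop:arrays} now yields the first statement.

For the second, fix $J$, $\lambda$ and $w$, and treat the $u_i$ of all the blocks as independent variables. The count just made is then an identity over $R$. By \eqref{eq:weight}, a monomial in these variables determines $\ee$ and $\sum\chi_\alpha$. Since $c_\rho\neq0$ and Lemma \ref{lem:GT} is proved by bijections, every monomial arising from $\Psi_\rho$ and the zeta factors is the monomial of some array. If it has degree $\ee$, admissibility gives $v+\sum\chi_\alpha\geqslant0$. The coefficients of $\zeta$ lie in $\Lambda_+$. So $\BL^v\langle\sW_\nn(J_\rho,\Psi_\rho)\rangle_\ee\in\Lambda_+$, and \eqref{eq:refined} is a regrouping of Proposition \ref{prop:arrays}.
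\end{proof}

\begin{corollary}\label{cor:split}
Let $E=\bigoplus M^\alpha$ be a sum of line bundles of degrees $\lambda_\alpha$, with $\Ext^1(M^\alpha,M^\beta)=0$ for $\alpha<\beta$. Then the series
\[
\sum_w\sT_w\prod_\alpha(\BL^{\alpha-1}z^w_\alpha)^{\lambda_\alpha},
\]
written in the variables $x_i$, has coefficients in $\Lambda_+$, and it equals $\sZ_\nn(E)$ over $R$.
\end{corollary}

\begin{proof}
Choose the quotients $M^1,M^2,\dots$ in this order. Part (2) of the construction is always empty, so $B$ is a point. Lemma \ref{lem:ext}, with $U=0$, gives $\chi_\alpha\geqslant0$. So every $(0,\ee)$ is admissible.
\end{proof}

\begin{example}
Let $g=1$ and $E=\OO^{\oplus r}$. We can take all $M^\alpha$ and $E^\alpha$ trivial. Then all $\xi_\alpha$ and all $\bs D_I$ vanish, and
\[
\sZ_\nn(\OO^{\oplus r})=\sum_w\sT_w\sum_{J\subset\Des(w)}\ \prod_{\alpha\in J}(\BL^{r-\alpha}-1)\prod_{\alpha<\beta,\ \alpha\sim\beta}\zeta(z^w_\beta/z^w_\alpha)^{-1}.
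\]
The constant term is $\sum_w\BL^{\sum_{\alpha\in\Des(w)}(r-\alpha)}$. By MacMahon's theorem on the major index, this is the class of the partial flag variety, as it should be.
\end{example}

\begin{example}
Let $E=\OO^{\oplus2}$ and $\nn=(1,1)$, in any genus. Then $B(\{1\})=|\omega|$, and
\[
\sZ_\nn(E)=\zeta(q)+\BL^{1-g}\zeta(\BL q)+\BL^{1-g}(\BL-1)\sum_{d}\bigl[\{(D,K)\in C^{(d)}\times|\omega|:D\leqslant K\}\bigr](\BL q)^d.
\]
The constant term is $1+\BL^{1-g}+\BL^{1-g}(\BL^g-1)=[\BP^1]$. In particular the correction term cannot be omitted when $g>0$.
\end{example}

\section{Poles and functional equations}\label{sec:sym}

\subsection{A symmetrisation identity}
In this subsection we work over $\Lambda$. Fix $J$ and an $\mathfrak S_J$-invariant $\Phi\in\Lambda[z_1^{\pm1},\dots,z_r^{\pm1}]$. For $a,b\geqslant0$ put
\[
\sH_{b,a}(t)=t^{-g\min(a,b)}\,\frac{\prod_{k=0}^{a-1}(1-\BL^kt)(1-\BL^{b+k+1}t)}{\prod_{b\leqslant k<a}P(\BL^kt)},
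\qquad
\widehat\sW_\nn=\sW_\nn(J,\Phi)\prod_{i<j}\sH_{n_i,n_j}(t_{ij}).
\]
The product of the $\sH_{n_i,n_j}(t_{ij})$ is the factor that turns $\sZ_\nn(E)$ into $\widehat\sN_\nn$.

\begin{prop}\label{prop:universal}
The rational function $\widehat\sW_\nn$ lies in $\Lambda[y_0^{\pm1},\dots,y_l^{\pm1}]$, and it is unchanged when the pairs $(n_i,y_i)$ are permuted.
\end{prop}

\begin{proof}
Let $\eta(u)=-(1-\BL u)(1-\BL/u)$, so that $\eta(u)=\eta(1/u)$. Using \eqref{eq:zetaFE}, define
\begin{equation}\label{eq:theta}
\theta(u)=\eta(u)\,u^{g-1}\zeta(1/u)=\frac{1-\BL u}{1-u}\,\widehat P(u/\BL).
\end{equation}
Consider
\begin{equation}\label{eq:F}
\sF_\Phi(z)=\sum_{\sigma\in\mathfrak S_r/\mathfrak S_J}\sigma\Biggl(\Phi(z)\prod_{\alpha<\beta,\ \alpha\not\sim\beta}\theta(z_\alpha/z_\beta)\prod_{\alpha<\beta,\ \alpha\sim\beta}\eta(z_\alpha/z_\beta)\Biggr).
\end{equation}
Its product with the Vandermonde determinant is an antisymmetric Laurent polynomial. So $\sF_\Phi$ is a symmetric Laurent polynomial. We evaluate it at the $r$ distinct elements
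\[
z^\nn=\{\BL^{-p}y_i:0\leqslant i\leqslant l,\ 0\leqslant p<n_i\}.
\]

\smallskip\noindent\emph{Step 1.} The quantity $\Theta=\sT_w^{-1}\prod_{\alpha<\beta}\theta(z^w_\alpha/z^w_\beta)$ does not depend on the word $w$. Indeed, suppose $w_\alpha<w_{\alpha+1}$, let $w'$ be obtained by exchanging these two letters, and put $u=z^w_\alpha/z^w_{\alpha+1}$. Passing to $w'$ exchanges two entries of $z^w$, creates one inversion, and replaces a factor $\zeta(u/\BL)$ of $\sT_w$ by $\zeta(u)$. By \eqref{eq:zetaFE},
\[
\frac{\sT_{w'}}{\sT_w}=\BL^{1-g}\frac{\zeta(u)}{\zeta(u/\BL)}=\frac{\theta(1/u)}{\theta(u)}.
\]

\smallskip\noindent\emph{Step 2.} The terms of $\sF_\Phi(z^\nn)$ correspond to the ways of distributing $z^\nn$ among the blocks. Since $\theta(\BL^{-1})=\eta(\BL^{\pm1})=0$, a term vanishes unless each $\BL^{-p}y_i$ lies in a strictly earlier block than $\BL^{-p-1}y_i$, for $p+1<n_i$. In a remaining term, list each block in decreasing order of $i$. The result is $z^w$ for a word $w$ with $J\subset\Des(w)$, and each such word occurs once. By \eqref{eq:theta} and Step 1 we obtain, term by term,
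\begin{equation}\label{eq:termwise}
\sF_\Phi(z^\nn)=\Theta\cdot\sW_\nn(J,\Phi).
\end{equation}

\smallskip\noindent\emph{Step 3.} We compute $\Theta$ from the weakly increasing word, for which $\sT_w=\prod_{i<j}\prod_{k=0}^{n_j-1}\zeta(\BL^kt_{ij})$. Fix $i<j$, and write $b=n_i$, $a=n_j$, $m=\min(a,b)$ and $t=t_{ij}$. This pair of letters contributes
\[
\prod_{k=0}^{a-1}\frac{\prod_{p=0}^{b-1}\theta(\BL^{k+p+1}t)}{\zeta(\BL^kt)}
=\prod_{k=0}^{a-1}(1-\BL^kt)(1-\BL^{b+k+1}t)\frac{\prod_{p=0}^{b-1}\widehat P(\BL^{k+p}t)}{P(\BL^kt)}.
\]
For $0\leqslant c\leqslant a+b-1$ there are $\min(c+1,m,a+b-1-c)$ pairs $(k,p)$ with $k+p=c$. The contribution therefore equals $\BL^{-g\binom m2}\,\sH_{b,a}(t)\,\Pi_{ij}$, where
\[
\Pi_{ij}=\prod_{c=0}^{a+b-1}\widehat P(\BL^ct)^{\min(c,\,m,\,a+b-1-c)}.
\]
Adding the contributions of pairs of equal letters, we find
\begin{equation}\label{eq:key}
\sF_\Phi(z^\nn)=\gamma\cdot\Pi\cdot\widehat\sW_\nn,
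\end{equation}
where $\Pi=\prod_{i<j}\Pi_{ij}$ and
\[
\gamma=\prod_i\ \prod_{0\leqslant p<p'<n_i}\theta(\BL^{p'-p})\cdot\prod_{i<j}\BL^{-g\binom{\min(n_i,n_j)}2}\ \in\ \mathrm{Frac}(\Lambda)^\times.
\]

\smallskip\noindent\emph{Step 4.} Exchanging $(n_i,y_i)$ and $(n_j,y_j)$ replaces $t$ by $\BL^{-a-b}/t$. By \eqref{eq:zetaFE} it replaces $\widehat P(\BL^ct)$ by $\widehat P(\BL^{a+b-1-c}t)$, so it fixes $\Pi_{ij}$. Thus $\sF_\Phi(z^\nn)$, $\gamma$ and $\Pi$ are invariant under permutations of the pairs, and so is $\widehat\sW_\nn$.

To prove that it is a Laurent polynomial, we may now assume $n_0\geqslant\dots\geqslant n_l$. Then each $\sH_{n_i,n_j}$ is a Laurent polynomial. So $\widehat\sW_\nn$ has a denominator which is a product of binomials $1-\BL^cy_i/y_j$. These are primes of $\Lambda[y_0^{\pm1},\dots,y_l^{\pm1}]$. They divide no nonzero constant, and they do not divide $\Pi$, because $P$ vanishes at no power of $\BL$. By \eqref{eq:key}, none of them occurs in the reduced denominator.
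\end{proof}

\subsection{Functional equations}
As $\sA_\nn$ has constant term $1$, equation \eqref{eq:N} defines $\sN_\nn(E)$ as a series over $R$.

\begin{corollary}\label{cor:FE}
Over $\CM$, the series $\sN_\nn(E)$ is a Laurent polynomial, and Theorem \ref{C} holds.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:formula}, $\sZ_\nn(E)=\sum_\rho c_\rho\sW_\nn(J_\rho,\Psi_\rho)$, where $c_\rho$, $J_\rho$ and $\Psi_\rho$ do not depend on $\nn$. Apply Proposition \ref{prop:universal} to each term.
\end{proof}

\subsection{Genus 0}
Write $[m]!=\prod_{k=1}^m(\BL^k-1)/(\BL-1)$. For integers $\mu_1\geqslant\dots\geqslant\mu_r$, the unnormalised Hall--Littlewood polynomial is
\[
\mathsf R_\mu(z)=\sum_{\sigma\in\mathfrak S_r}\sigma\Biggl(z^\mu\prod_{\alpha<\beta}\frac{z_\alpha-\BL z_\beta}{z_\alpha-z_\beta}\Biggr).
\]
One has $\mathsf R_0=[r]!$ by \cite[III, (1.4)]{Mac}.

\begin{corollary}\label{cor:P1}
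For $E=\bigoplus_\alpha\OO_{\BP^1}(\mu_\alpha)$ we have, over $R$,
\[
\sZ_\nn(E)=\frac1{\sD_\nn}\cdot\frac{\BL^{\sum(r-\alpha)\mu_\alpha}\,\mathsf R_\mu(z^\nn)}{[n_0]!\cdots[n_l]!}.
\]
The second fraction is computed with $\BL$ an indeterminate, and lies in $\BZ[\BL][x_0^{\pm1},\dots,x_l^{\pm1}]$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:split} with $\lambda_\alpha=\mu_{r+1-\alpha}$. In \eqref{eq:key} we have $P=1$, $\Pi=1$ and $\gamma=\prod_i[n_i]!$. Reversing the order of the variables gives $\sF_{z^\lambda}=\mathsf R_\mu$.
\end{proof}

For $\mu=0$ this is the product formula of \cite{Chen} and \cite[Sec.~6.4]{MR}.

\subsection{Optimality of the denominator}

\begin{prop}\label{prop:sharp}
Fix $C$, $\nn$ and a binomial factor $f$ of $\sD_\nn$. There is a bundle $E$ for which $(\sD_\nn/f)\,\sZ_\nn(E)$ is not a Laurent polynomial.
\end{prop}

\begin{proof}
Suppose not. Evaluating the virtual Poincar\'e polynomial \cite[Ch.~2]{CNS} gives a homomorphism $\CM\to\BQ$ which sends a smooth projective variety to $\sum_k(-2)^kb_k$, where the $b_k$ are its $\ell$-adic Betti numbers. It sends $\BL$ to $4$ and $P(t)$ to $(1-2t)^{2g}$. We apply it throughout.

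Choose a zero $y$ of $f$ whose coordinates are integral powers of $4$, and let $z^\circ$ be the value of $z^\nn$ at $y$. By assumption $f$ divides $\sA_\nn\sN_\nn(E)$, and $\sA_\nn(y)\neq0$. So $\sN_\nn(E)$ vanishes at $y$ for all $E$. Take $J=\emptyset$. By Corollary \ref{cor:split} and \eqref{eq:key},
\begin{equation}\label{eq:vanish}
\sF_{z^\lambda}(z^\circ)=0\qquad\text{whenever }\lambda_{\alpha+1}-\lambda_\alpha\geqslant2g\text{ for all }\alpha.
\end{equation}

Let $\mathcal A$ be the quotient of $\BQ[z_1^{\pm1},\dots,z_r^{\pm1}]$ by the ideal generated by the symmetric Laurent polynomials vanishing at $z^\circ$. It is finite dimensional, and its points are the permutations of $z^\circ$. The linear form
\[
\ell(\Psi)=\Biggl(\sum_{\sigma\in\mathfrak S_r}\sigma\Bigl(\Psi\prod_{\alpha<\beta}\frac{z_\beta-4z_\alpha}{z_\beta-z_\alpha}\Bigr)\Biggr)(z^\circ)
\]
factors through $\mathcal A$. We have $\sF_\Phi(z^\circ)=\ell(h\Phi)$, where $h=\prod_{\alpha<\beta}\widehat P(z_\alpha/4z_\beta)$ is a unit of $\mathcal A$.

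The monomials with weakly increasing exponents span a subalgebra of $\mathcal A$. Being finite dimensional, it contains their inverses, so it is all of $\mathcal A$. The monomials in \eqref{eq:vanish} are obtained from these by multiplying by a fixed unit, so they also span $\mathcal A$. Hence $\ell=0$. But $\ell(1)$ is the value of $[r]!$ at $\BL=4$, which is not zero.
\end{proof}

\section{Rationality over the Grothendieck ring}\label{sec:integral}
We now show that $\sN_\nn(E)$ is a Laurent polynomial over $R$. The idea is that, far enough from its centre of symmetry, a functional equation expresses one coefficient as a \emph{positive} power of $\BL$ times another, and that this relation is already true in $R$. Below, $O(1)$ denotes a constant depending only on $g$ and $r$, and not on the bundle or the field $\BK$.

\subsection{Uniform bounds}\label{sec:bounds}
Fix $p\in C(\bk)$. For a nonzero vector bundle $V$ on $C_\BK$, let $\delta(V)$ be the least integer $m$ with $\Hom(V,\OO(mp))\neq0$. It is invariant under field extension and constructible in families. Taking the image of such a map shows that $V$ has a line bundle quotient of degree at most $\delta(V)$. \emph{From now on, all the quotients chosen in Section \ref{sec:B} have this property.}

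\begin{lemma}\label{lem:reduction}
On $B$ we have $\lambda_\beta\geqslant\lambda_\alpha-O(1)$ for all $\alpha<\beta$.
\end{lemma}

\begin{proof}
Put $\delta_\alpha=\delta(E^\alpha)$ and $\epsilon_\alpha=\lambda_\alpha-\delta_\alpha$. As $M^\alpha$ embeds in $\OO((\lambda_\alpha+g)p)$, we have $\epsilon_\alpha\geqslant-g$.

Let $N=\OO((\delta_\alpha-1)p)$. Then $\Hom(E^\alpha,N)=0$. So $\Hom(M^\alpha,N)=0$, and $\Hom(E^{\alpha+1},N)$ injects into $\Ext^1(M^\alpha,N)$, which has dimension $\epsilon_\alpha+g$. On the other hand, composing with a nonzero map $E^{\alpha+1}\to\OO(\delta_{\alpha+1}p)$ gives
\[
\dim\Hom(E^{\alpha+1},N)\geqslant h^0\bigl(N(-\delta_{\alpha+1}p)\bigr)\geqslant\delta_\alpha-\delta_{\alpha+1}-g.
\]
Hence $\delta_{\alpha+1}\geqslant\lambda_\alpha-2\epsilon_\alpha-2g$, and $\lambda_{\alpha+1}\geqslant\lambda_\alpha-2\epsilon_\alpha-3g$.

It remains to bound $\epsilon_\alpha$ from above. By our choices, $\epsilon_1\leqslant0$, and $\epsilon_{\alpha+1}\leqslant0$ if $\alpha\notin J$. If $\alpha\in J$, then $\lambda_{\alpha+1}\leqslant\lambda_\alpha+2g-2$, so $\epsilon_{\alpha+1}\leqslant2\epsilon_\alpha+4g$.
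\end{proof}

\begin{lemma}\label{lem:admissible}
Let $l=1$ and $\nn=(b,a)$ with $a,b>0$. There is a positive $\kappa_1=O(1)$ such that a pair $(v,\ee)$ with $v\geqslant0$ is admissible whenever $v\geqslant\kappa_1$ or $ae_0-be_1\geqslant\kappa_1$.
\end{lemma}

\begin{proof}
Take an array, with word $w$. If $w_\alpha=0$, then $\chi_\alpha=0$. If $w_\alpha=1$, let $f_\alpha\geqslant0$ be the length of $M^\alpha/M^\alpha_1$. Then
\begin{equation}\label{eq:chi}
\chi_\alpha=\sum_{\beta>\alpha,\ w_\beta=1}f_\beta+\sum_{\beta>\alpha,\ w_\beta=0}(\lambda_\beta-\lambda_\alpha+f_\alpha+1-g).
\end{equation}
By Lemma \ref{lem:reduction}, every $\chi_\alpha$ is at least $-O(1)$. This settles the case of large $v$.

Now let $\alpha$ be the first index with $w_\alpha=1$. If no letter $0$ comes after it, every $\chi_\beta$ is nonnegative. Otherwise, \eqref{eq:chi} and Lemma \ref{lem:reduction} give $f_{\beta'}\leqslant\chi_\alpha+O(1)$ whenever $w_{\beta'}=1$, and
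\[
\lambda_\beta-\lambda_{\beta'}\leqslant\lambda_\beta-\lambda_\alpha+O(1)\leqslant\chi_\alpha+O(1)\qquad\text{whenever }w_\beta=0,\ w_{\beta'}=1.
\]
Therefore
\[
ae_0-be_1=\sum_{w_\beta=0,\ w_{\beta'}=1}(\lambda_\beta-\lambda_{\beta'})+r\sum_{w_{\beta'}=1}f_{\beta'}\leqslant(ab+ra)\chi_\alpha+O(1).
\]
If the left side is large, so is $\chi_\alpha$. The earlier $\chi_\beta$ vanish and the later ones are at least $-O(1)$, so all partial sums are nonnegative.
\end{proof}

\subsection{Adjacent transpositions}\label{sec:adjacent}
Fix $0\leqslant i<l$, and put $b=n_i$ and $a=n_{i+1}$. We assume $a>0$. Denote by $\nn'$ and $\ee'$ the result of exchanging the entries $i$ and $i+1$, and set $\nu(\ee)=ae_i-be_{i+1}$. For series $f,f'$ over $R$ and $\kappa\geqslant0$, write $f\succ_\kappa f'$ if
\[
\BL^v\langle f\rangle_\ee=\BL^{v+\nu(\ee)}\langle f'\rangle_{\ee'}\qquad\text{whenever }v\geqslant0\text{ and }v+\nu(\ee)\geqslant\kappa.
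\]
This relation is preserved by coefficientwise finite $R$-linear combinations. It follows from the definition that
\begin{equation}\label{eq:stable}
f\succ_\kappa f'\ \Longrightarrow\ \BL^hx^{\ff}f\succ_\kappa\BL^{h'}x^{\ff'}f'\qquad\text{if }h,h'\geqslant0\text{ and }h-h'=\nu(\ff).
\end{equation}

\begin{lemma}\label{lem:two}
Let $l=1$ and $q=x_0/x_1$. There is $\kappa=O(1)$, equal to $0$ if $b=0$, such that
\[
\sH_{b,a}(q)\,\sZ_{(b,a)}(G)\succ_\kappa\sH_{a,b}(q)\,\sZ_{(a,b)}(G)
\]
for every coherent sheaf $G$ of rank $r=a+b$ on $C_\BK$.
\end{lemma}

\begin{proof}
\emph{Case I: $G$ is locally free and $b=0$.} The only word is $(1,\dots,1)$, and all $\chi_\alpha$ are nonnegative. Theorem \ref{thm:formula} gives, over $R$, the known formula $\sZ_{(0,a)}(G)=x_1^{\deg G}\prod_{k=0}^{a-1}\zeta(\BL^kq)$. The claim then reads $x_1^{\deg G}\succ_0x_0^{\deg G}$, which is clear.

\smallskip\noindent\emph{Case II: $G$ is locally free and $b>0$.} Put $\kappa=(r+2)\kappa_1+2r^2$. Let $v\geqslant0$ and $v'=v+\nu(\ee)\geqslant\kappa$. The factors $P(\BL^kt)$ in the denominator of $\sH_{b,a}$ have $k\geqslant1$. So we can write
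\[
\sH_{b,a}(t)=\sum_mh_m\BL^{k(m)}t^m,\qquad h_m\in\Lambda_+,\quad k(m)=\max(0,m-2r).
\]
Each pair $(v+k(m),(e_0-m,e_1+m))$ is admissible for the type $(b,a)$ by Lemma \ref{lem:admissible}. Indeed, if $v+k(m)<\kappa_1$, then $v<\kappa_1$ and $m<\kappa_1+2r$, so that $\nu(e_0-m,e_1+m)=\nu(\ee)-rm\geqslant\kappa_1$. For the type $(a,b)$, every pair with first entry $v'$ is admissible, since $v'\geqslant\kappa_1$. Therefore \eqref{eq:refined} gives, in $R$,
\begin{align*}
\BL^v\langle\sH_{b,a}\sZ_{(b,a)}(G)\rangle_\ee&=\sum_\rho c_\rho\cdot\BL^v\langle\sH_{b,a}\sW_{(b,a)}(J_\rho,\Psi_\rho)\rangle_\ee,\\
\BL^{v'}\langle\sH_{a,b}\sZ_{(a,b)}(G)\rangle_{\ee'}&=\sum_\rho c_\rho\cdot\BL^{v'}\langle\sH_{a,b}\sW_{(a,b)}(J_\rho,\Psi_\rho)\rangle_{\ee'},
\end{align*}
where the elements multiplying $c_\rho$ lie in $\Lambda_+$. By Proposition \ref{prop:universal}, the Laurent polynomial $\sH_{b,a}\sW_{(b,a)}$ is obtained from $\sH_{a,b}\sW_{(a,b)}$ by the substitution $(x_0,x_1)\mapsto(\BL^{-b}x_1,\BL^ax_0)$. So the two elements multiplying $c_\rho$ agree in $\Lambda$, hence in its subring $\Lambda_+$.

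\smallskip\noindent\emph{Case III: $G$ is arbitrary.} Write $G=V\oplus\CT$, with $V$ locally free and $\CT$ torsion of length $\tau$. Let $Q_k$ be the Quot scheme of length $k$ quotients of $\CT$. A subsheaf of $G$ amounts to subsheaves $K\subset V$ and $\CT'\subset\CT$ and a map $K\to\CT/\CT'$. Hence
\begin{align*}
\sZ_{(b,a)}(G)&=\sZ_{(b,a)}(V)\sum_k[Q_k]\,\BL^{ak}x_0^kx_1^{\tau-k},\\
\sZ_{(a,b)}(G)&=\sZ_{(a,b)}(V)\sum_k[Q_{\tau-k}]\,\BL^{b(\tau-k)}x_0^{\tau-k}x_1^k.
\end{align*}
A torsion sheaf on a smooth curve is isomorphic to its $\BK$-linear dual, so taking annihilators gives $Q_k\cong Q_{\tau-k}$. Since $ak-b(\tau-k)=\nu(k,\tau-k)$, the claim follows from that for $V$ and \eqref{eq:stable}.
\end{proof}

\begin{prop}\label{prop:swap}
For any $l$, with $m=\min(a,b)$ and $\kappa$ as in Lemma \ref{lem:two},
\[
q_{i+1}^{-gm}\,\sN_\nn(E)\succ_\kappa q_{i+1}^{-gm}\,\sN_{\nn'}(E).
\]
\end{prop}

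\begin{proof}
Forgetting $K_{i+1}$ maps the hyperquot schemes of types $\nn$ and $\nn'$ to the same hyperquot schemes of shorter flags. The fibres are Quot schemes of $G=K_i/K_{i+2}$. Lemma \ref{lem:two} and (F) give
\[
\sH_{b,a}(q_{i+1})\,\sZ_\nn(E)\succ_\kappa\sH_{a,b}(q_{i+1})\,\sZ_{\nn'}(E).
\]
It remains to multiply by the factors of $\sD_\nn/\sA_\nn$ and $\sD_{\nn'}/\sA_{\nn'}$ indexed by the pairs $(j,k)\neq(i,i+1)$. The factor of $(j,k)$ for $\nn$ is a power series over $R$ in $t_{jk}=\BL^hx^\ff$, where $x^\ff=x_j/x_k$. The factor of the transposed pair for $\nn'$ is the same power series in a monomial $\BL^{h'}x^{\ff'}$. Here $h$ and $h'$ are the sums of the intermediate ranks, so they are nonnegative. Their difference $h-h'$ is $a$, $-b$, $-a$ or $b$ according as $j=i$, $j=i+1$, $k=i$ or $k=i+1$, and it is $0$ otherwise. In all cases it equals $\nu(\ff)$, so \eqref{eq:stable} applies.
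\end{proof}

\subsection{Polynomiality}
Together with Proposition \ref{prop:sharp}, the next result proves Theorem \ref{B}.

\begin{theorem}\label{thm:integral}
The series $\sN_\nn(E)$ is a Laurent polynomial over $K_0(\Var_\bk)$.
\end{theorem}

\begin{proof}
We first remove the zero entries of $\nn$. If $n_l=0$, then $K_l=0$, and deleting $n_l$ changes none of $\sZ_\nn$, $\sD_\nn$, $\sA_\nn$. If $n_i=0<n_{i+1}$, then $\sZ_\nn$, $\sD_\nn$ and $\sA_\nn$ involve only nonnegative powers of $x_i$. So $\nu\geqslant0$ on the support of $\sN_\nn$. By Proposition \ref{prop:swap} with $v=\kappa=0$, each nonzero coefficient $\langle\sN_\nn\rangle_\ee$ is a multiple of $\langle\sN_{\nn'}\rangle_{\ee'}$, and it suffices to treat $\nn'$. We can thus move all zeros to the end and delete them.

Assume now that all $n_i$ are positive. Let $c(\nn,\ee)\in R$ be the coefficient of $x^\ee$ in
\[
\sN_\nn(E)\prod_{j<k}(x_j/x_k)^{-g\min(n_j,n_k)}.
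\]
Compared with Proposition \ref{prop:swap}, the additional monomials shift $\ee$ and $\ee'$ by fixed vectors which correspond under the transposition. So there is $\kappa_2>0$ such that, for every reordering of $\nn$ and every $i$,
\[
c(\nn,\ee)\neq0\ \text{ and }\ \frac{e_i}{n_i}-\frac{e_{i+1}}{n_{i+1}}\geqslant\kappa_2\quad\Longrightarrow\quad c(\nn',\ee')\neq0.
\]
Start from $(\nn,\ee)$ with $c(\nn,\ee)\neq0$, and perform such exchanges as long as possible. Each one removes an inversion from the sequence of slopes $e_i/n_i$. So we end with a reordering $(\nn^*,\ee^*)$ such that
\[
c(\nn^*,\ee^*)\neq0,\qquad e^*_{i+1}/n^*_{i+1}>e^*_i/n^*_i-\kappa_2\quad\text{for all }i.
\]
The degrees of the quotients of $E$ are bounded below, and $\sD_{\nn^*}/\sA_{\nn^*}$ involves only nonnegative powers of $x_0$. So $e^*_0$ is bounded below independently of $\ee$. Then all $e^*_i$ are bounded below. Their sum is $\deg E$, so there are finitely many possibilities for $\ee^*$, hence for $\ee$.
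\end{proof}

\section{Motives in large degree}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{D}]
All $n_i$ are positive. Set $x_l=1$ and $q_i=\BL^{-n_{i-1}-n_i}\tau_i$, so that
\[
t_{ij}=\BL^{-(n_i+\dots+n_j)}\tau_{i+1}\cdots\tau_j.
\]
Then $\sD_\nn$ is the product of $\prod_{i=1}^l(1-\tau_i)$ and of factors $1-\BL^{-c}\tau_{i+1}\cdots\tau_j$ with $c\geqslant1$. By Theorem \ref{B}, the coefficients of the Laurent series $\prod_i(1-\tau_i)\,\sZ_\nn(E)$ tend to zero in the completion. The coefficient of $\tau^\nd$ in $\sZ_\nn(E)$ is the sum of those of multidegree at most $\nd$. Hence
\begin{equation}\label{eq:limit}
\lim_{\min d_i\to\infty}[\Quot_C(E,\ns,\nd)]\,\BL^{-\sum d_i(n_{i-1}+n_i)}=\Bigl(\prod_i(1-\tau_i)\,\sZ_\nn(E)\Bigr)\Big|_{\tau=1}.
\end{equation}

By Proposition \ref{prop:universal}, the corresponding value for each $\sW_\nn(J_\rho,\Psi_\rho)$ lies in the subring $\Lambda[(1-\BL^{-c})^{-1}:c\geqslant1]$ of $\mathrm{Frac}(\Lambda)$, which maps to the completion. So we may compute it in $\mathrm{Frac}(\Lambda)$. At $\tau=1$ we have $y_i=\BL^{-n_{i+1}}y_{i+1}$, and $z^\nn$ becomes
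\[
z^\circ=(y_l,\BL^{-1}y_l,\dots,\BL^{1-r}y_l).
\]
The terms of \eqref{eq:F} are regular at $z^\circ$. As in Step 2 of Proposition \ref{prop:universal}, they all vanish there, except the one with $J=\emptyset$ and the entries in the displayed order. That term corresponds to the weakly decreasing word $w$. By Step 3, $\Theta/\prod_i(1-\tau_i)$ is regular and nonzero at $\tau=1$. So by \eqref{eq:termwise} we may replace $\sZ_\nn(E)$ on the right of \eqref{eq:limit} by $\Phi_\emptyset(z^\circ)\,\sT_w$.

Now $B(\emptyset)$ is a point, so $\Phi_\emptyset(z^\circ)=y_l^{\deg E}=\BL^{-s_l\deg E}$. Also
\[
\sT_w=\BL^{(1-g)\sum_{i<j}n_in_j}\prod_{i<j}\prod_{k=0}^{n_j-1}\zeta\bigl(\BL^{k-n_{i+1}-\dots-n_j}\tau_{i+1}\cdots\tau_j\bigr).
\]
For fixed $i$, the exponents of $\BL$ inside $\zeta$ run once through $-1,\dots,-(r-s_{i+1})$. The first of these factors is $\zeta(\tau_{i+1}/\BL)$, and
\[
(1-\tau)\,\zeta(\tau/\BL)\big|_{\tau=1}=\frac{P(\BL^{-1})}{1-\BL^{-1}}=\frac{\BL^{-g}[\Jac C]}{1-\BL^{-1}}.
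\]
The remaining powers of $\BL$ combine with the one in \eqref{eq:limit} to give $\BL^{\vd}$.
\end{proof}

\end{document}
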